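\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf On the Controllability of Swimmers in Curved Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
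\maketitle

\begin{abstract}
We consider a body made of point masses, which moves on a Riemannian manifold under the sole action of internal forces, and ask which states it can reach. An arbitrarily small body, starting from rest, can follow every path if and only if no open subset of the manifold carries a nonzero parallel vector field. If this holds and the manifold is simply connected, two states of a small nondegenerate body can be joined, in any prescribed time, exactly when they have the same momentum with respect to every Killing field. A Euclidean factor adds one more constraint, the uniform motion of the barycenter along that factor. This settles the problem on every complete, simply connected, real analytic manifold. In dimension $n\geq 3$ it suffices to use $n+1$ masses, and this number is optimal.
\end{abstract}

\section{Introduction}

In Euclidean space, a body at rest cannot displace its barycenter by means of internal forces. Wisdom \cite{W} discovered that the situation is different on a curved manifold, where a cyclic change of shape can produce a net translation. The body ``swims'' in empty space.

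Avron and Kenneth \cite{AK} developed the Newtonian theory of this effect. Their body consists of point masses, which push or pull each other along the geodesics joining them. When the space admits rigid motions, conservation of momentum yields a formula for the displacement caused by a small stroke, in terms of the curvature tensor. They point out that general curved spaces call for a different description of the controls, and leave that case aside. Swimming on a sphere was later realized in the laboratory \cite{Li}. For the relativistic effect, studied by expansions in the size of the body, see \cite{AMV, AS, HR}. The absence of center-of-mass integrals in constant curvature is discussed in \cite{D, GN}.

These works describe the outcome of particular strokes, or the failure of particular conservation laws. They leave open the question of controllability. On which manifolds can a body swim wherever it wishes, and which velocities can it acquire? On a general manifold there is no conserved momentum from which the motion could be computed. Moreover, the curvature at a point does not decide the matter. It may have a kernel, or vanish to infinite order.

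Here we answer this question for the Newtonian model, on an arbitrary smooth Riemannian manifold. By Theorem~\ref{t:rest}, arbitrarily small bodies can move freely from rest to rest if and only if there are no local parallel vector fields. In other words, the law of the barycenter is the only obstruction to swimming. Theorem~\ref{t:main} deals with arbitrary initial and final velocities. On a simply connected manifold without local parallel fields, the only constraint is the conservation of the momenta associated with global Killing fields. In particular, if there are no such Killing fields, a body can accelerate itself to any velocity. The theorem also allows for a Euclidean factor, and thus applies to all complete, simply connected, real analytic manifolds. In both results the target is reached exactly, in any given time and without collisions.

The proofs use no expansion of the metric. In Section~3 we show that, in suitable coordinates, a small body can change its shape at will while its center stays fixed. It can then send out two pairs of masses, in two independent directions. In Sections~4 and~5 we transport a possible obstruction to this unfolded configuration. There it splits into terms depending on one pair at a time, and this forces it to come from a Killing field. Section~6 contains the main theorems. The last section gives two examples. In one of them the body swims along the kernel of the curvature tensor.

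\section{Point masses with internal forces as controls}

\subsection{General setting}

\begin{itemize}
\item[{\bf 1)}] $M$ is a connected $C^\infty$ Riemannian manifold of dimension $n\geq2$, not necessarily complete. We call an open set $V\subset M$ {\it convex} if any two points $x,y\in V$ are joined by exactly one geodesic $[0,1]\to V$, this is the only minimizing geodesic between them, and its initial velocity $\log_xy$ depends smoothly on $(x,y)$. Small balls are convex.

\item[{\bf 2)}] The body consists of $N$ masses $m_i>0$, normalized so that $\sum m_i=1$. They interact along the edges of a graph $\Gamma$ with vertices $1,\dots,N$. Throughout the paper we assume
\begin{equation}\label{N}
N\geq\max\{n+1,\,4\},\qquad \Gamma\ \text{is connected and contains a triangle.}
\end{equation}
One may take the complete graph, or a graph with only $N$ edges. We label the masses so that $12$, $13$, $23$ and $34$ are edges.

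\item[{\bf 3)}] Given an open set $U\subset M$ and $\delta>0$, the space of admissible configurations $Q=Q(U,\delta)$ consists of all $q=(q_1,\dots,q_N)\in U^N$ whose points lie in a common convex set and satisfy $0<d(q_i,q_j)<\delta$ for $i\neq j$. It is open in $M^N$, and carries the kinetic metric $\sum m_i|\dot q_i|^2$.

\item[{\bf 4)}] A radius $r>0$ is {\it admissible} at $p\in U$ if $2r<\delta$, the ball $B(p,r)$ is a normal ball contained in $U$, and all balls $B(p,r')$ with $r'\leq r$ are convex. Locally in $p$, the same admissible radius can be used at all points.
\end{itemize}

Several statements will refer to the following hypothesis.
\begin{itemize}
\item[{\bf (H)}] {\it $M=\R^k\times M'$ with $0\leq k\leq n$, and no open subset of $M'$ carries a nonzero parallel vector field.}
\end{itemize}
In this case we write $x:M\to\R^k$ for the projection, and set $C(q)=\sum m_i\,x(q_i)$.

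\begin{lma}\label{l:prod}
Assume {\rm (H)}, and let $V_1\times V'$ be a connected open subset of $\R^k\times M'$. Every parallel field on this set is a constant vector of $\R^k$. Every Killing field on it is the sum of a Killing field of $\R^k$ and a Killing field of $V'$.
\end{lma}

\pf Both components of a parallel field are parallel, and the second one vanishes by (H). If $K$ is a Killing field, each $[K,\partial/\partial x^j]$ is parallel, hence constant. Therefore $K(x,y)=(Ax+b(y),K'(y))$ with a constant matrix $A$. The Killing equation now says that $A$ is skew, $b$ is constant, and $K'$ is a Killing field. \eop

\subsection{Equations of motion}

For each edge $e=ij$ set
$$
\rho_e(q)=\Big(\frac{m_im_j}{m_i+m_j}\Big)^{1/2}d(q_i,q_j),
\qquad\text{so that}\qquad |\nabla\rho_e|\equiv1
$$
in the kinetic metric. A {\it motion} is a solution $q:[0,T]\to Q$ of
\begin{equation}\label{eq}
\nabla_{\dot q}\,\dot q=\sum_{e\in\Gamma}u_e(t)\,\nabla\rho_e(q),
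\end{equation}
where the controls $u_e$ are arbitrary smooth functions. The forces between two masses are thus equal and opposite, and directed along the geodesic joining them.

Let $K$ be a Killing field on $M$, or on a convex set containing the body. Then $K^N(q)=(K(q_1),\dots,K(q_N))$ preserves the kinetic metric and each $\rho_e$. Hence the momentum
$$
J_K(q,\dot q)=\sum_i m_i\la K(q_i),\dot q_i\ra
$$
is constant along motions. Under (H) it follows that $C(q(t))$ is an affine function of $t$.

Write $\alpha_{ij}=m_j/(m_i+m_j)$ and $\alpha=\min_{i\neq j}\alpha_{ij}$. The vector field $X_e=\nabla(\rho_e^2/2)$ has only two nonzero components,
\begin{equation}\label{X}
(X_e)_i=-\alpha_{ij}\log_{q_i}q_j,\qquad (X_e)_j=-\alpha_{ji}\log_{q_j}q_i .
\end{equation}
It is smooth on $V^N$ for every convex set $V$, also where masses coincide, and it commutes with the fields $K^N$. Describe the pair $(q_i,q_j)$ by a point $z=z_e$ on the geodesic between them and a vector $\zeta=\zeta_e\in T_zM$, through
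$$
q_i=\exp_z(\alpha_{ij}\zeta),\qquad q_j=\exp_z(-\alpha_{ji}\zeta).
$$
The flow of $X_e$ at time $\ln\tau$ is then the map $\sigma_e^\tau:(z,\zeta)\mapsto(z,\tau\zeta)$, the other masses being fixed. This formula is smooth on $[0,1]\times V^N$, including $\tau=0$.

\begin{definition}
A {\em slide} is a map $\sigma_e^\tau$, $\tau>0$, restricted to the points whose integral curve stays in $Q$. A {\em stroke} is a finite composition of slides. A {\em jump} is a map between open subsets of $T^*Q$ which is either the cotangent lift of a slide, or a {\em kick} $\kappa_e^s(q,\eta)=(q,\eta+s\,d\rho_e)$.
\end{definition}

Strokes are diffeomorphisms between open subsets of $Q$, and their inverses are strokes. We denote by $\hat h$ the cotangent lift of a stroke $h$, and identify velocities with covectors by means of the kinetic metric.

Since $|\nabla\rho_e|\equiv1$, the level sets of $\rho_e$ are equidistant. A system controlled through such a coordinate is ``fit for jumps'', see \cite{AB, R} and \cite[Section~7]{BHR}. In the language of \cite{BL}, $\nabla\rho_e$ is a decoupling vector field. We need these properties in the following form.

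\begin{lma}\label{l:jump}
\begin{itemize}
\item[\rm (i)] If $h$ is a stroke defined at $q$, then for every $T>0$ some motion of duration $T$ leads from rest at $q$ to rest at $h(q)$.
\item[\rm (ii)] Every jump is the limit, as $T\to0$, of end-point maps of motions of duration $T$. These maps are continuous, and converge locally uniformly, with respect to the initial state and the parameter $\tau$ or $s$.
\end{itemize}
In both cases the controls vanish near $t=0$ and $t=T$.
\end{lma}

\pf Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. An integral curve $\gamma$ of the unit gradient field $\nabla\rho_e$ is a geodesic. Hence $q(t)=\gamma(\ell(t))$ solves (\ref{eq}) with $u_e=\ddot\ell$ and all other controls zero. Taking $\ell$ proportional to $\chi(t/T)$, and concatenating, we obtain (i).

Near a compact arc of $\gamma$, use coordinates $(\rho,y)$ with $\rho=\rho_e$ and with $y$ constant along the integral curves of $\nabla\rho_e$. The kinetic energy is $\frac12\dot\rho^2+H(\rho,y,p_y)$, and the equations read
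$$
\ddot\rho=u_e-\partial_\rho H,\qquad \dot y=\partial_{p_y}H,\qquad \dot p_y=-\partial_yH .
$$
To approximate $\hat\sigma_e^\tau$, let $f(t)=\tau^{\chi(t/T)}$ and take $u_e=\rho\,\ddot f/f$. Along each trajectory this is a smooth function of time. The variables $r_1=\rho/f$ and $r_2=f\dot\rho-\dot f\rho$ satisfy
$$
\dot r_1=r_2/f^2,\qquad \dot r_2=-f\,\partial_\rho H .
$$
No derivative of $f$ occurs in the system for $(r_1,r_2,y,p_y)$. Hence these variables change by $O(T)$. At time $T$ we thus have $\rho=\tau\rho(0)+O(T)$ and $\dot\rho=\dot\rho(0)/\tau+O(T)$, as required. For a kick, take $u_e=s\,\chi'(t/T)/T$ and argue in the same way with $r_1=\rho$, $r_2=\dot\rho-s\chi(t/T)$. \eop

\section{The center and the shape of a small configuration}

\subsection{Linearizing coordinates}

Let $W=\{w\in\R^N:\ \sum m_iw_i=0\}$, with the scalar product $\sum m_iw_iw_i'$. A {\it shape} at $p\in M$ is an $N$-tuple $\ba=(a_1,\dots,a_N)$ of vectors in $T_pM$ with $\sum m_ia_i=0$. We also regard it as the linear map $W\to T_pM$, $w\mapsto\sum m_iw_ia_i$. Shapes form a vector bundle $\pi:E\to M$, and
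$$
\Exp(p,\ba)=(\exp_pa_1,\dots,\exp_pa_N)
$$
is a diffeomorphism from a neighborhood of the zero section onto a neighborhood of the diagonal of $M^N$.

Each $L\in\gl(W)$ defines a vertical vector field $\ba\mapsto\ba L$ on $E$, still denoted by $L$. This correspondence preserves brackets. The identity of $W$ gives the Euler field $\E$, whose flow consists of the dilations $D_t(p,\ba)=(p,t\ba)$.

For $e=ij$, let $w_e\in W$ have entries $1/m_i$ and $-1/m_j$ in the places $i$ and $j$, and zero elsewhere. Thus $\ba w_e=a_i-a_j$. Let $L_e$ be the orthogonal projection of $W$ onto $\R w_e$. Linearizing (\ref{X}) at the diagonal, one finds
\begin{equation}\label{lin}
\Exp^*X_e=L_e+O(|\ba|^2),
\end{equation}
where both the base and the fiber components of the remainder vanish to second order on the zero section.

The next fact is known from formation control in Euclidean space \cite{CB}; see also \cite{ZL}. We include a short proof.

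\begin{lma}\label{l:gl}
The projections $L_e$, $e\in\Gamma$, generate the Lie algebra $\gl(W)$.
\end{lma}

\pf For a connected set $I$ of at least two vertices, let $W_I$ be the span of the $w_{ij}$ with $i,j\in I$. We show by induction that the generated algebra $\mathfrak g$ contains $\gl(W_I)=W_I\otimes W_I$. For a single edge this is clear. Let $il$ be an edge with $i\in I$, $l\notin I$, and write $w_{il}=u+z$ with $u\in W_I$, $z\perp W_I$. Then $z\neq0$. Also $u\neq0$, because $\la w_{il},w_{ij}\ra=1/m_i$ for $j\in I\setminus\{i\}$.

The bracket with the projection onto $W_I$ acts on $u\otimes z$, $z\otimes u$ and $u\otimes u+z\otimes z$ with three distinct eigenvalues. The sum of these elements is a multiple of $L_{il}$, hence each of them lies in $\mathfrak g$. Together with $\gl(W_I)$ they generate $\gl(W_I\oplus\R z)$. \eop

By Lemma~\ref{l:gl} and (\ref{lin}), some linear combination $Z$ of iterated brackets of the $X_e$, with constant coefficients, satisfies $\Exp^*Z=\E+O(|\ba|^2)$. Such a field can be linearized. The argument below is that of Bursztyn, Lima and Meinrenken \cite[Section~2]{BLM}.

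\begin{lma}\label{l:psi}
There is a diffeomorphism $\varphi$ between neighborhoods of the zero section of $E$, equal to the identity up to terms $O(|\ba|^2)$, such that $\psi=\Exp\circ\varphi$ satisfies $\psi^*Z=\E$.
\end{lma}

\pf Set $Z_t=D_t^*\Exp^*Z$ and $Y_t=(Z_t-\E)/t$. These fields are smooth up to $t=0$, with $Z_0=\E$ and $Y_t=O(|\ba|^2)$. Moreover $\partial_tZ_t=t^{-1}[\E,Z_t]=-[Y_t,Z_t]$. If $\varphi_t$ is the flow of $Y_t$, it follows that $\varphi_t^*Z_t$ does not depend on $t$. Take $\varphi=\varphi_1$. \eop

We fix a domain for $\psi$ which is open and invariant under $D_t$ for $0\leq t\leq1$. Under (H) we also take it invariant under the translations of $\R^k$, which commute with the whole construction. {\it From now on, a configuration near the diagonal is identified with a point $(p,\ba)$ by means of $\psi$.} We call $c=\pi\circ\psi^{-1}$ its {\it center}. At a point of the diagonal one has
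\begin{equation}\label{dc}
dc\,(v_1,\dots,v_N)=\sum m_iv_i .
\end{equation}
Under (H) the function $C$ is constant along each $X_e$, hence along $Z$. Therefore $C=x\circ c$. As $t\to0$ we have, locally uniformly on $E$ with all derivatives,
\begin{equation}\label{lim}
D_t^{-1}\circ\varphi\circ D_t\to{\rm id},\qquad D_t^*X_e\to L_e,\qquad
t^{-2}d(q_i,q_j)^2\circ D_t\to|a_i-a_j|^2 .
\end{equation}

\subsection{Regular configurations}

A shape is {\it regular} if the vectors $a_i$ are distinct and span $T_pM$. Let $E^*\subset E$ be the open set of regular shapes. If $N\geq n+2$ its fibers $E_p^*$ are connected, since their complements have codimension at least two. If $N=n+1$ they have two components, given by the two orientations of a simplex.

\begin{definition}
We denote by $Q^*=Q^*(U,\delta)$ the set of all $(p,\ba)\in E^*$ in the domain of $\psi$ such that $p\in U$ and $(p,t\ba)\in Q$ for $0<t\leq1$. Its elements are the {\em small regular configurations}.
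\end{definition}

By the last limit in (\ref{lim}), $Q^*$ is open, and for small $t$ it contains the image under $D_t$ of any given compact subset of $E^*|_U$. Together with the first limit, this gives
$$
\Exp(p,\varepsilon\ba)\in Q^*\qquad\text{for every $p\in U$, every regular shape $\ba$, and all small $\varepsilon>0$.}
$$
It also shows that two points of $Q^*$ which are joined by a path in $E^*|_U$ are joined by a path in $Q^*$ lying over the same curve of $U$. In particular, $Q^*\cap\A$ is connected for each component $\A$ of $E^*_p$.

A regular shape is a surjective map $W\to T_pM$. Hence the fields $L\in\gl(W)$ span the vertical spaces over $E^*$, and their local flows act transitively on $Q^*\cap\A$.

Let $S$ be a subset of $TQ$ or of $T^*Q$. A vector field on an open set $O\subset Q$ {\it preserves} $S$ if the lift of its local flow in $O$ maps $S|_O$ into $S$, both forward and backward in time.

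\begin{lma}\label{l:inv}
If $S$ is closed and invariant under strokes, then every $L\in\gl(W)$, as a vector field on $Q^*$, preserves $S$.
\end{lma}

\pf For small times, the flows of a sum and of a bracket of two fields are limits of compositions of the two flows. Since $S$ is closed, the fields on $Q^*$ which preserve $S$ form a Lie algebra, and this algebra is closed under $C^\infty_{loc}$ limits. It contains the $X_e$, hence $Z=\E$. Thus, for $0<t\leq1$, an element over $Q^*$ lies in $S$ if and only if its image under $D_t$ does. It follows that $D_t^*X_e$ preserves $S$. By (\ref{lim}) so does $L_e$, and Lemma~\ref{l:gl} concludes the proof. \eop

\subsection{Unfolding a small configuration}

For $a,b\in T_pM$ define
\begin{equation}\label{qab}
q(p;a,b)=\big(\exp_p(\alpha_{12}a),\ \exp_p(-\alpha_{21}a),\ \exp_p(\alpha_{34}b),\ \exp_p(-\alpha_{43}b),\ p,\dots,p\big).
\end{equation}

\begin{lma}\label{l:unf}
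Let $r$ be admissible at $p$, let $\A$ be a component of $E_p^*$, and let $a,b\in T_pM$ be linearly independent, of norm less than $r$. There is a shape $\ba\in\A$ with $a_1-a_2=a$, $a_3-a_4=b$, and with the following properties.
\begin{itemize}
\item[\rm (i)] For small $t>0$, the map $h_t=\sigma_{34}^{1/t}\circ\sigma_{12}^{1/t}$ is a stroke defined at $(p,t\ba)$.
\item[\rm (ii)] Near $(p,\ba)$, the maps $S_t=h_t\circ\psi\circ D_t$ extend smoothly to $t=0$, with
$S_0(p',\ba')=q(p';a_1'-a_2',a_3'-a_4')$.
\end{itemize}
\end{lma}

\pf Among the shapes with the two prescribed differences, the $N-3\geq n-2$ vectors $a_3-a_1$ and $a_l-a_1$, $l\geq5$, can be chosen freely. A generic choice is regular and has no three collinear points. If $N=n+1$, then $n\geq3$ by (\ref{N}), and the reflection in a hyperplane containing $a$ and $b$ reverses the orientation. We can thus take $\ba\in\A$.

At $\psi(p',t\ba')$ one has $z_{12}=p'+O(t)$ and $\zeta_{12}=t(a_1'-a_2')+O(t^2)$, and similarly for the pair $34$. The map $h_t$ divides $\zeta_{12}$ and $\zeta_{34}$ by $t$. This proves (ii), and shows that for small $t$ both slides take place inside $B(p,r)$.

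It remains to exclude collisions. During the first slide, the masses $1$ and $2$ move on the geodesic through their initial positions. Another mass $l$ can lie on this geodesic only if initially $\log_{q_1}q_l$ is parallel to $\log_{q_1}q_2$. For small $t$ this is impossible, since $a_1,a_2,a_l$ are not collinear. For the same reason, the second slide avoids the masses $l\geq5$. It also avoids the masses $1$ and $2$, because as $t\to0$ these tend to points off the geodesic through $p$ with direction $b$. \eop

\section{Directions in which the body cannot swim}

\begin{definition}
We denote by $\N$ the set of all covectors $\lambda\in T_q^*Q$ which annihilate $(h^*X_e)(q)$, for every edge $e$ and every stroke $h$ defined at $q$.
\end{definition}

The set $\N$ is invariant under strokes. It is closed, because strokes have open domains. To identify its elements we use a two-point characterization of Killing fields.

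\begin{lma}\label{l:kil}
Let $K,K'$ be smooth vector fields on a convex set $V$, such that
\begin{equation}\label{two}
\la K(x),\log_xy\ra+\la K'(y),\log_yx\ra=0\qquad\text{for all }x,y\in V.
\end{equation}
Then $K=K'$, and this is a Killing field.
\end{lma}

\pf Along a geodesic $\gamma$ in $V$, the identity (\ref{two}) gives $\la K(\gamma(0)),\dot\gamma(0)\ra=\la K'(\gamma(t)),\dot\gamma(t)\ra$ for $t\neq0$. Letting $t\to0$ we get $K=K'$. Differentiating, we get $\la\nabla_{\dot\gamma}K,\dot\gamma\ra=0$. \eop

\begin{prop}\label{p:par}
Let $\lambda\in\N$ be a covector at a point of $Q^*$ with center $p$. Then $\lambda=c^*\xi$, where $\xi=\la K(p),\cdot\,\ra$ and $K$ is a parallel vector field on a neighborhood of $p$.
\end{prop}

\pf {\bf 1.} Suppose that $\N$ annihilates a vector field $Y$ and is preserved by a vector field $Y'$. Then $\N$ annihilates the pull-backs of $Y$ by the flow of $Y'$, and hence $[Y',Y]$. In particular, it annihilates all brackets $[X_e,X_{e'}]$. Over $Q^*$, by Lemma~\ref{l:inv} and (\ref{lim}), it annihilates the fields $D_t^*X_e$, their limits $L_e$, and all brackets of the $L_e$. These span the vertical spaces. Therefore $\lambda=c^*\xi$ for some $\xi\in T_p^*M$.

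Let $\A$ be the component of $E_p^*$ containing the given point. The flows of the fields $L$ preserve both $\N$ and the center. Hence $c^*\xi\in\N$ at every point of $Q^*\cap\A$.

\step{2} Let $r,a,b,\ba$ be as in Lemma~\ref{l:unf}. Transporting $c^*\xi$ by the stroke $h_t$, we see that
$$
\lambda_t=(c\circ\sigma_{12}^t\circ\sigma_{34}^t)^*\xi
$$
belongs to $\N$ at the point $S_t(p,\ba)$. As $t\to0$, these covectors converge to a covector $\lambda_0$ at $q=q(p;a,b)$. By (\ref{dc}),
\begin{equation}\label{l0}
\lambda_0(v)=\xi\Big((m_1+m_2)\,dz_{12}(v_1,v_2)+(m_3+m_4)\,dz_{34}(v_3,v_4)+\sum_{l\geq5}m_lv_l\Big).
\end{equation}
The fields $X_e$ are smooth on $B(p,r)^N$, so that
\begin{equation}\label{ann}
\lambda_0(X_{13})=\lambda_0(X_{23})=\lambda_0([X_{12},X_{13}])=0 .
\end{equation}
Formula (\ref{l0}) defines $\lambda_0$ as a smooth function of $a,b$. By continuity, (\ref{ann}) holds for all $a,b$ of norm less than $r$.

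\step{3} Write $\lambda_0(v)=\sum m_i\la K_i,v_i\ra$. By (\ref{l0}), the vectors $K_1,K_2$ depend only on $a$, and $K_3$ depends only on $b$. By (\ref{qab}), each of the points $q_1,q_2$ determines $a$, while $q_3$ determines $b$. We can thus regard $K_1,K_2,K_3$ as smooth vector fields on $B_0=B(p,\alpha r)$, evaluated at $q_1,q_2,q_3$ respectively. Taking $a=0$ we find $\la K_1(p),\cdot\,\ra=\xi$.

Since $m_i\alpha_{ij}=m_j\alpha_{ji}$, the first two identities in (\ref{ann}) say that the pairs $(K_1,K_3)$ and $(K_2,K_3)$ satisfy (\ref{two}) on $B_0$. By Lemma~\ref{l:kil}, the three fields coincide with a single Killing field $K$.

\step{4} Let $\omega$ be the exterior derivative of the 1-form $\la K,\cdot\,\ra$. As in \cite{AK}, this 2-form measures the effect of a commutator of two deformations. Indeed, the 1-form $\Theta(v)=\sum m_i\la K(q_i),v_i\ra$ on $B_0^N$ annihilates $X_{12}$ and $X_{13}$ identically. For small $a,b$ it agrees with $\lambda_0$ on the vectors which move only the masses $1,2,3$. Hence
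$$
0=\Theta([X_{12},X_{13}])=-d\Theta(X_{12},X_{13})
=-m_1\alpha_{12}\alpha_{13}\ \omega\big(\log_{q_1}q_2,\ \log_{q_1}q_3\big).
$$
Fix a small $a\neq0$. The vector $\log_{q_1}q_2$ is a nonzero multiple of $Y(q_1)$, where $Y$ is the radial field in normal coordinates at $p$. As $b$ varies, $\log_{q_1}q_3$ fills an open set. Therefore $i_Y\omega=0$ near $p$. Since $\omega$ is closed, its Lie derivative along $Y$ vanishes. Thus $\omega$ is invariant under the radial contractions toward $p$, which implies $\omega=0$ near $p$. Both the symmetric and the skew part of $\nabla K$ vanish, so $K$ is parallel. \eop

The following consequence is obtained by the usual construction of orbits \cite{S1}.

\begin{prop}\label{p:orb}
Assume {\rm (H)}. Let $q,q'$ be joined by a path in $Q^*$ along which $C$ is constant. Then there is a family of strokes $h_\theta$, defined for small $\theta\in\R^{nN-k}$, such that $h_0(q)=q'$ and $\theta\mapsto h_\theta(q)$ is a local diffeomorphism into the level set of $C$. All $h_\theta$ use the same sequence of edges, with parameters depending smoothly on $\theta$.
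\end{prop}

\pf Strokes preserve $C=x\circ c$. By Proposition~\ref{p:par} and Lemma~\ref{l:prod}, the fiber $\N_q$ is spanned by the components of $dC$. Hence $\ker dC(q)$ has a basis of vectors $(g_j^*X_{e_j})(q)$, where the $g_j$ are strokes. Let $g^\theta$ be the composition of the strokes $g_j^{-1}\circ\sigma_{e_j}^{\exp\theta_j}\circ g_j$. Then $g^0(q)=q$, and $\theta\mapsto g^\theta(q)$ is a local diffeomorphism into the level set.

The same holds at every point of $Q^*$. Thus the classes of points related by strokes are open in each level set of $C$ in $Q^*$, and some stroke $h$ takes $q$ to $q'$. Set $h_\theta=h\circ g^\theta$. \eop

\section{Momenta which the body cannot change}

A kick applied after a stroke $h$, and followed by the inverse stroke, has the effect
\begin{equation}\label{conj}
\hat h^{-1}\circ\kappa_e^s\circ\hat h\,(q,\eta)=\big(q,\ \eta+s\,d(\rho_e\circ h)\big).
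\end{equation}
We now determine the span of the covectors on the right hand side.

\begin{definition}
We denote by $\F$ the set of all vectors in $T_qQ$ which are annihilated by $d(\rho_e\circ h)$, for every edge $e$ and every stroke $h$ defined at $q$.
\end{definition}

Again, $\F$ is closed and invariant under strokes. Using the Levi-Civita connection, we write a tangent vector to $E$ at $(p,\ba)$ as a pair $(v,\dot\ba)\in T_pM\times E_p$. The flow of $L\in\gl(W)$ carries it to the vector $(v,\dot\ba\,e^{sL})$ at $(p,\ba\,e^{sL})$.

\begin{lma}\label{l:lift}
Let $K$ be a Killing field on $V$, where $V$ is convex or $V=M$. At each point $(p,\ba)$ such that $\psi(p,t\ba)\in V^N$ for $0\leq t\leq1$, the field $K^N$ coincides with
$$
\widetilde K(p,\ba)=\big(K(p),\ \nabla K(p)\circ\ba\big).
$$
\end{lma}

\pf Isometries commute with the exponential map. Hence $\psi^*K^N=\varphi^*\widetilde K$ near the zero section. The field $K^N$ commutes with each $X_e$, hence with $Z$, so that $\psi^*K^N$ is invariant under $D_t$. The field $\widetilde K$ is also invariant under $D_t$. Therefore, for small $t$,
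$$
\psi^*K^N=D_t^*\varphi^*\widetilde K=(D_t^{-1}\circ\varphi\circ D_t)^*\widetilde K .
$$
Let $t\to0$ and use (\ref{lim}). \eop

\begin{prop}\label{p:flex}
Assume {\rm (H)}, with $M$ simply connected and $U=M$. Then for every $q\in Q^*$ the map $K\mapsto K^N(q)$ is an isomorphism from the space of Killing fields of $M$ onto $\F_q$.
\end{prop}

\pf {\bf 1.} The field $K^N$ is invariant under strokes and preserves each $\rho_e$, so $K^N(q)\in\F_q$. A Killing field is determined by $K(p)$ and $\nabla K(p)$. Since regular shapes are surjective, Lemma~\ref{l:lift} shows that the map is injective. We have to prove that it is onto.

\step{2} Let $(v,\dot\ba)\in\F$ be a vector at $q=(p,\ba)$. By Lemma~\ref{l:inv} its images under $D_t$ lie in $\F$, and are thus annihilated by $d\rho_{12}$. The last limit in (\ref{lim}) gives $\la\ba w_{12},\dot\ba w_{12}\ra=0$. By Lemma~\ref{l:inv} again, the same holds with $\ba,\dot\ba$ replaced by $\ba e^L,\dot\ba e^L$, for all small $L$. The quadratic form $w\mapsto\la\ba w,\dot\ba w\ra$ thus vanishes on an open set, hence identically. By polarization,
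$$
\la\ba w,\dot\ba w'\ra+\la\ba w',\dot\ba w\ra=0\qquad\text{for all }w,w'\in W.
$$
Since $\ba$ is surjective, this shows that $\ker\ba\subset\ker\dot\ba$, and that $\dot\ba=\Omega\ba$ for a skew endomorphism $\Omega$ of $T_pM$.

Let $\A$ be the component of $E_p^*$ containing $\ba$. The vector field $\ba'\mapsto(v,\Omega\ba')$ along $E_p$ is invariant under the flows of all the $L$. Hence it takes values in $\F$ at every point of $Q^*\cap\A$.

\step{3} Let $r$ be admissible at $p$. Define a smooth vector field $K$ on $B(p,r)$ by $K(\exp_pu)=Y_u(1)$, where $Y_u$ is the Jacobi field along $s\mapsto\exp_p(su)$ with $Y_u(0)=v$ and $Y_u'(0)=\Omega u$. Then $K(p)=v$ and $\nabla K(p)=\Omega$.

Given independent vectors $a,b$ of norm less than $r$, let $\ba'\in\A$ be the shape provided by Lemma~\ref{l:unf}. For small $t>0$ the vector $dS_t(v,\Omega\ba')$ lies in $\F$, so it is annihilated by $d(\rho_{13}^2)$. The same is true in the limit $t=0$. By (\ref{qab}), the first and third components of $dS_0(v,\Omega\ba')$ are $K(q_1)$ and $K(q_3)$. Hence
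$$
\la K(q_1),\log_{q_1}q_3\ra+\la K(q_3),\log_{q_3}q_1\ra=0 .
$$
By continuity this holds for all $q_1,q_3\in B(p,\alpha r)$. By Lemma~\ref{l:kil}, $K$ is a Killing field on this ball, and the given vector is $\widetilde K(p,\ba)$.

\step{4} It remains to extend $K$ to the whole of $M$. Write $p=(x_0,y_0)$. By Lemma~\ref{l:prod}, after subtracting a Killing field of $\R^k$ we may assume that $K$ is a Killing field on the ball of radius $\alpha r/2$ about $y_0$ in $M'$. If $N=n+1$, we consider only shapes oriented like $\ba$. This makes sense because $M$ is orientable.

For $y\in M'$, let $\mathfrak k_y$ be the space of germs at $y$ of Killing fields $K'$ of $M'$, such that $\widetilde{K'}\in\F$ at the points of $Q^*$ with center $(x_0,y)$. By step 2 it suffices to check this at one such point. The germ of $K$ belongs to $\mathfrak k_{y_0}$.

By step 3 and Lemma~\ref{l:prod}, each $K'\in\mathfrak k_y$ extends to the ball $B'$ of radius $\alpha r/2$ about $y$, for any $r$ admissible at $(x_0,y)$. We claim that its germ at any $y'\in B'$ belongs to $\mathfrak k_{y'}$. Indeed, apply Proposition~\ref{p:orb} with the convex set $V=\R^k\times B'$ in place of $U$. It gives a stroke inside $V^N$, from a point of $Q^*(V,\delta)$ with center $(x_0,y)$ to one with center $(x_0,y')$. This stroke preserves both $\F$ and $(K')^N$, and the claim follows from Lemma~\ref{l:lift}.

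Admissible radii are locally uniform, and a Killing field on a connected set is determined by any of its germs. Hence the spaces $\mathfrak k_y$ form a locally constant sheaf on $M'$. Since $M'$ is simply connected, the germ of $K$ extends to a global Killing field. \eop

\section{Controllability}

We can now describe the states which a small body is able to reach.

\begin{thm}\label{t:main}
Assume {\rm (\ref{N})} and {\rm (H)}, with $M$ simply connected. Let $\delta,T>0$, let $q,q'\in Q^*(M,\delta)$, and let $v,v'$ be arbitrary velocities at $q,q'$. There is a motion in $Q(M,\delta)$ from $(q,v)$ to $(q',v')$, of duration $T$, if and only if the following two conditions hold.
\begin{itemize}
\item[\rm (i)] $J_K(q,v)=J_K(q',v')$ for every Killing field $K$ of $M$.
\item[\rm (ii)] $C(q')=C(q)+T\,dC(v)$.
\end{itemize}
Condition {\rm (ii)} is void if $k=0$.
\end{thm}

\pf {\bf 1.} Necessity was observed in Section~2. For the converse, set $P=dC(v)$. The Galilean transformation which translates all masses by $-tP$ takes motions to motions and preserves $Q^*$. It makes the linear momentum vanish and does not affect the momenta associated with $M'$. For a rotation field $Ax$, it subtracts from the initial and final momenta the quantities $\la AC(q),P\ra$ and $\la AC(q'),P\ra$, which are equal by (ii). By Lemma~\ref{l:prod}, condition (i) is preserved. We may thus assume $P=0$ and $C(q')=C(q)$.

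Let $\PP\subset T^*Q$ be the set of states on which $C$ and all the $J_K$ take the same values as at $(q,v)$. It is invariant under motions and under jumps. By Proposition~\ref{p:flex}, its part over $Q^*$ is a manifold. More precisely, it is an affine bundle over a level set of $C$, whose fibers are parallel to the annihilators of the spaces $\F_{\tilde q}$. In steps 2 and 3 we assume that $q$ and $q'$ have the same orientation, if $N=n+1$.

\step{2} Let $\eta,\eta'$ be the covectors corresponding to $v,v'$. By the definition of $\F$, the annihilator of $\F_q$ has a basis $\beta_1,\dots,\beta_l$ of covectors of the form $d(\rho_e\circ h)$. Take the strokes $h_\theta$ of Proposition~\ref{p:orb}, and define
$$
F(s,\theta)=\hat h_\theta\Big(q,\ \eta+\sum_js_j\beta_j\Big)\in\PP .
$$
The map $s\mapsto F(s,0)$ is an affine bijection from $\R^l$ onto the fiber of $\PP$ over $q'$. Hence $F(s_0,0)=(q',\eta')$ for some $s_0$. The base point $h_\theta(q)$ does not depend on $s$, and is a local diffeomorphism in $\theta$. Thus $F$ is a local diffeomorphism into $\PP$ at $(s_0,0)$.

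\step{3} By (\ref{conj}), $F(s,\theta)$ is obtained from $(q,\eta)$ by a fixed number $\nu$ of jumps, with parameters depending continuously on $(s,\theta)$. Replace each jump by a motion of duration $T/\nu$, as in Lemma~\ref{l:jump}(ii). On a small closed ball around $(s_0,0)$ we obtain continuous maps $F_T$ with values in $\PP$, which converge uniformly to $F$ as $T\to0$.

We conclude by a standard topological argument, see \cite{S2}. For small $T$ the map $F^{-1}\circ F_T$ is uniformly close to the identity of the ball. By Brouwer's theorem its image contains $(s_0,0)$. Hence $(q',\eta')$ is reached in every sufficiently small time.

The same result, with equal initial and final states, shows that $(q',\eta')$ can be joined to itself in every sufficiently small time. Concatenating such loops, we obtain every duration $T>0$.

\step{4} Finally, let $N=n+1$. It suffices to find arbitrarily short motions in $\PP$ which lead from either orientation to the other. Define an open set $Q^+\subset Q$ in the same way as $Q^*$, allowing all shapes with distinct points and rank at least $n-1$. Then $\Sigma=Q^+\setminus Q^*$ is a smooth hypersurface, with the two orientations on its two sides. Choose $\bar q\in\Sigma$ with $C(\bar q)=C(q)$.

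A skew endomorphism which vanishes on a hyperplane is zero. By Lemma~\ref{l:lift}, the map $K\mapsto K^N(\bar q)$ is therefore injective, and some velocity at $\bar q$ has the prescribed momenta. The flow of $\widetilde K$ preserves the rank of a shape, so all the $K^N$ are tangent to $\Sigma$. Adding a multiple of the normal to $\Sigma$ thus leaves the momenta unchanged. In this way we can make the velocity cross $\Sigma$ in either direction. The free motion through this state has the required property. \eop

\begin{remark}{\rm
Let $M$ be complete, simply connected and real analytic. By de Rham's theorem, $M=\R^k\times M'$ where $M'$ has no nonzero global parallel field. On a simply connected analytic manifold the local holonomy groups coincide with the full holonomy group, so local parallel fields extend globally; see \cite[Chapters~II and~IV]{KN}. Hence (H) holds, and Theorem~\ref{t:main} applies to every such manifold.}
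\end{remark}

For motions starting from rest, no assumption on the topology is needed.

\begin{thm}\label{t:rest}
Assume {\rm (\ref{N})}. For any connected smooth Riemannian manifold $M$, the following conditions are equivalent.
\begin{itemize}
\item[\rm (1)] No open subset of $M$ carries a nonzero parallel vector field.
\item[\rm (2)] For every connected open set $U$, all $\delta,T>0$ and all $q,q'\in Q^*(U,\delta)$, some motion in $Q(U,\delta)$ of duration $T$ leads from rest at $q$ to rest at $q'$.
\item[\rm (3)] For every continuous path $\gamma:[0,T]\to M$ and every $\varepsilon>0$, there is a motion starting from rest such that $d(q_i(t),\gamma(t))<\varepsilon$ for all $i$ and $t$.
\end{itemize}
\end{thm}

\pf Assume (1), which is (H) with $k=0$. By Proposition~\ref{p:orb} and Lemma~\ref{l:jump}(i), any two points in the same component of $Q^*(U,\delta)$ can be joined from rest to rest, in any time. If there is more than one component, then $N=n+1$ and there are two, distinguished by the orientation. Let $V\subset U$ be a convex ball, and apply Theorem~\ref{t:main} to the manifold $V$. It joins, from rest to rest, two sufficiently small regular configurations with opposite orientations. This proves (2).

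Assume (2). Choose $0=t_0<\dots<t_\nu=T$ and connected open sets $U_j\supset\gamma([t_{j-1},t_j])$ of diameter less than $\varepsilon$. For each $j$ take a regular configuration with center $\gamma(t_j)$, small enough to belong to the sets $Q^*$ of the adjacent $U_j$ and $U_{j+1}$. Joining consecutive configurations by (2) we obtain (3).

Finally, suppose that (1) fails. On some convex ball there is then a nonconstant function $f$ whose gradient is parallel. Along a motion in this ball, the derivative of $\sum m_if(q_i)$ is the conserved momentum $J_{\nabla f}$. If the motion starts from rest, this sum is constant. Hence (3) fails for small $\varepsilon$, for any path in the ball along which $f$ is not constant. \eop

\begin{remark}{\rm
The bound $N\geq n+1$ cannot be lowered. On the round sphere $S^n$, condition (1) holds. However, $n$ masses at rest lie in a great sphere $S^{n-1}$ and remain there under all controls, so that (3) fails. Thus (\ref{N}) gives the least possible number of masses when $n\geq3$. On surfaces our proof needs four masses, and we do not know whether three always suffice.}
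\end{remark}

\section{Two examples}

\subsection{The spatial Schwarzschild metric}

On $M=(2\mu,\infty)\times S^2$, with $\mu>0$, consider the metric
$$
\Big(1-\frac{2\mu}r\Big)^{-1}dr^2+r^2g_{S^2}.
$$
This is the spatial part of the geometry considered in \cite{W}. Our statement concerns the Newtonian system (\ref{eq}) on this manifold, not the relativistic problem.

The Ricci tensor has eigenvalues $-2\mu/r^3$, $\mu/r^3$, $\mu/r^3$. A parallel field would lie in its kernel, so there is none. A Killing field preserves these eigenvalues, hence the function $r$ and its gradient. It is therefore a rotation of $S^2$. By Theorem~\ref{t:main}, four masses can be steered between two states over $Q^*$ if and only if these have the same angular momentum vector. For instance, a small tetrahedron at rest can move to any other place and stop there.

\subsection{A cylinder and a cone}

Let $(\Sigma,h)$ be an ellipsoid with three distinct axes. Its Gauss curvature is positive, analytic and nonconstant, and it has no nonzero Killing fields. Compare
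$$
M_1=\big(\R\times\Sigma,\ dr^2+h\big),\qquad M_2=\big((0,\infty)\times\Sigma,\ dr^2+r^2h\big).
$$
On both manifolds, all vectors $R(u,v)w$ are orthogonal to $\partial/\partial r$. The formula of \cite{AK} for the displacement of a small swimmer is a sum of such vectors. In both cases it would give no motion in the direction of $r$.

For the cylinder $M_1$ this is correct. Hypothesis (H) holds with $k=1$, and the uniform motion of $\sum m_i\,r(q_i)$ is the only constraint.

For the cone $M_2$ it is not. On the dense set where the curvature of $h$ differs from $1$, the kernel of the curvature tensor is the line spanned by $\partial/\partial r$. This unit field is not parallel, since $\nabla_u(\partial/\partial r)=u/r$ for $u$ tangent to $\Sigma$. Hence (H) holds with $k=0$. A Killing field preserves the kernel, hence $\partial/\partial r$ and its divergence $2/r$. It thus comes from a Killing field of $h$, and must vanish. By Theorem~\ref{t:main}, on the cone four masses can be steered between any two small regular configurations, with arbitrary initial and final velocities, in any time.

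\end{document}
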